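# The exact instance-optimality constant of the Lanczos method, with sharp bounds for exponential integrators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every function $f$, Hermitian matrix $A$ and step $k$, we determine the exact worst-case ratio between the Lanczos error for $f(A)b$ and the error of the best approximation from the Krylov space. For $e^{-tA}b$ and all $\varphi$-functions, the ratio is at most $\sqrt{1+0.41\,t(\lambda_{\max}-\lambda_{\min})}$, and we find the sharp asymptotic constant for the exponential. In the energy norm we obtain a bound independent of $\|A\|$. We also characterize the real analytic functions for which the ratio is bounded. Finally, we show that the non-Hermitian infinite Arnoldi integrator can diverge, although for forcing of exponential type it always converges along a set of steps of density one.

## 1. The problem and previous results

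Koskela and Jarlebring [1] solve $u'=Au+g$ by an Arnoldi approximation of an operator exponential. Their Krylov spaces contain excellent approximations, but they prove that the method finds one only under an unverified hypothesis. The underlying question is whether Krylov projection is nearly as accurate as its subspace permits. For the exponential, this has been open even when $A$ is Hermitian and $g=0$.

Let $A$ be Hermitian, and let $V$ be an orthonormal basis of $K_k=\operatorname{span}\{b,Ab,\dots,A^{k-1}b\}$. The Lanczos approximation of $f(A)b$ is
$$x_k=Vf(V^*AV)V^*b.$$
It is *near instance optimal* if
$$\|f(A)b-x_k\|\le C\,\operatorname{dist}(f(A)b,K_k).\tag{1}$$
Unlike the classical bound by uniform approximation on an interval [2], this captures every effect of eigenvalue clustering and of the vector $b$. We assume exact arithmetic throughout.

Write $\kappa$ for the condition number of a positive definite $A$. Apart from the optimality of conjugate gradients, the best previous results are the following.

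* **The exponential.** Druskin, Greenbaum and Knizhnerman [3] bound the error by $3t^2\|A\|^2\max_{0\le s\le t}\operatorname{dist}(e^{-sA}b,K_{k-2})$, in the form quoted in [5]. Because of the maximum over earlier times and the smaller space, this does not give (1).
* **Rational functions.** For $q$ poles in $(-\infty,0]$, Amsel, Chen, Greenbaum, Musco and Musco [4] obtain the factor $q\kappa^q$ relative to $K_{k-q+1}$, when $k\ge q$ exceeds the numerator degree. They conjecture that this is far from tight. For $x^{-q}$ they observe growth like $\sqrt{q\kappa}$.
* **Stieltjes functions.** If $f(x)$ or $f(x)/x$ is Stieltjes, Schweitzer [5] proves (1) with $C=1+\kappa^2$. Chen and Persson [6] find the optimal constant for this class, $\frac12(\kappa^{1/2}+\kappa^{-1/2})$, and its analogue in every $A^\alpha$-norm. This class contains neither the exponential nor the $\varphi$-functions.

## 2. New results

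Let $\omega$ be a real polynomial of degree at most one that is positive on $[\lambda_{\min},\lambda_{\max}]$. Put $\|v\|_\omega^2=v^*\omega(A)v$ and
$$\mathrm{err}=\|f(A)b-x_k\|_\omega,\qquad \mathrm{opt}=\min_{x\in K_k}\|f(A)b-x\|_\omega .$$
Let $C_k^\omega(f,A)$ be the least $C\ge1$ such that $\mathrm{err}\le C\,\mathrm{opt}$ for all $b$, or $\infty$ if there is none.

We write $f[S]$ for the divided difference on the nodes $S$. For $S=\{\lambda_0<\dots<\lambda_k\}$ and $\theta\in(\lambda_0,\lambda_k)\setminus S$, define
$$\Gamma(S,\theta)=\frac{(\theta-\lambda_0)(\lambda_k-\theta)}{\omega(\lambda_0)\,\omega(\lambda_k)}\left|\frac{(\omega f)[S,\theta]}{f[S]}\right|^2,$$
with $0/0=0$ and $|c/0|=\infty$ for $c\neq0$.

**Theorem 1 (exact constant).** *Let $A$ be Hermitian with at least $k+1$ distinct eigenvalues, where $k\ge1$. Let $f:[\lambda_{\min},\lambda_{\max}]\to\mathbb C$ be arbitrary. Then*
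$$\boxed{\,C_k^\omega(f,A)^2=1+\max_{S\subset\operatorname{spec}A,\ |S|=k+1}\ \sup_\theta\ \Gamma(S,\theta).\,}$$
*For an individual $b$ with $\dim K_{k+1}=k+1$, the upper bound remains valid when $\theta$ is restricted to the Ritz values, and $S$ to the sets that they strictly interlace.*

For an interval $I=[a,a+L]$, let $C_k(f,I)$ be the supremum of the Euclidean constant ($\omega=1$) over all Hermitian matrices with spectrum in $I$. Set
$$\gamma=\max_{y>0}\frac{(1-e^{-y})^2}{y}=0.4072\ldots$$

**Theorem 2 (completely monotone functions).** *Let $f(x)=\int_{[0,\infty)}e^{-sx}\,d\sigma(s)$ be nonconstant, where $\sigma\ge0$ and the integral converges for some $x<a$. Then*
$$C_k(f,I)^2\le1+\gamma\tau L,\qquad \tau=|f^{(k+1)}(a)/f^{(k)}(a)|.$$
*If $\sigma$ has a log-concave density, one may instead take $\tau=|f'(a)|/f(a)$ for every $k$.*

Recall that $\varphi_\ell(z)=\sum_{j\ge0}z^j/(j+\ell)!$, so $\varphi_0=\exp$.

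**Corollary 3.**

*(a) For every $t>0$, $k\ge1$ and $\ell\ge0$,*
$$C_k(\varphi_\ell(-tx),I)^2\le1+\gamma tL.$$
*The same bound holds for the function giving the solution at time $t$ of $u'=-Au+g(\cdot)b$, $u(0)=cb$, where $c\ge0$ and $g\ge0$ is scalar and integrable. For each fixed $k$, $C_k(e^{-tx},I)^2\sim\gamma tL$ as $tL\to\infty$.*

*(b) For real $q\ge1$,*
$$\tfrac14q(\kappa-1)\le\sup_kC_k(x^{-q},[1,\kappa])^2\le1+\gamma q(\kappa-1).$$

*(c) If $f(x)=\prod_{i=1}^q(x-z_i)^{-1}$ with all $z_i<a$, then $C_k(f,I)^2\le1+\gamma\sum_iL/(a-z_i)$.*

Part (a) proves (1) for the exponential, with the same time and the same Krylov space on both sides. Part (b) proves the $\sqrt{q\kappa}$ law observed in [4].

In the energy norm, the dependence on $\|A\|$ disappears.

**Theorem 4 (energy norm).** *Let $A\succeq0$, $t>0$, $\omega(x)=1+tx$ and $f(x)=\varphi_\ell(-tx)$. Then*
$$\mathrm{err}^2\le\Big(1+\frac{k+\ell}4\Big)\,\mathrm{opt}^2\qquad(\ell\ge1),$$
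$$\mathrm{err}^2\le\Big(1+\max\Big\{\frac k4,\ \gamma(1+t\theta_1)\Big\}\Big)\,\mathrm{opt}^2\qquad(\ell=0),$$
*where $\theta_1\le b^*Ab/b^*b$ is the smallest Ritz value.*

The exact formula also shows where near-optimality fails.

**Theorem 5 (limits of near-optimality).**

*(a) Let $f$ be real analytic near $I$. Then $C_k(f,I)<\infty$ if and only if $f^{(k)}$ does not change sign on $I$.*

*(b) Let $f(x)=e^{\pm itx}$ with $t>0$. If $k\le tL/(2\pi)$, then $C_k(f,I)=\infty$. If $k+1\ge2tL$, then*
$$C_k(f,I)^2\le1+\Big(\frac{tL}{k+1}\Big)^2\le\frac54.$$

*(c) For every integer $q\ge2$ and every $\kappa\ge2$, there are a positive definite $A$ with condition number $\kappa$ and a function $f(x)=n(x)/x^q$ with $\deg n<q$ such that*
$$\sup_b\frac{\|f(A)b-x_q\|}{\operatorname{dist}(f(A)b,K_1)}\ge\frac{\kappa^q/e-1}{\sqrt{q\kappa}}.$$

So the exponential dependence on $q$ in [4] can be removed for constant numerators, but not for general numerators.

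Section 6 treats the algorithm of [1].

## 3. Proof of Theorem 1

We split an arbitrary instance into instances on $k+1$ eigenvalues that all have the same Ritz values, and we solve those exactly. Examples on $k+1$ eigenvalues have been used for lower bounds by Greenbaum [7] and in [6]. Prescribing interlacing Ritz values goes back to Scott [8].

Let $\mathcal P_m$ denote the polynomials of degree at most $m$. Let $\mu$ be the spectral measure of $b$, defined by $\int g\,d\mu=b^*g(A)b$. If $\mu$ has at most $k$ atoms, Lanczos is exact. Otherwise we use three standard facts.

* The Ritz values $\theta_1<\dots<\theta_k$ are the zeros of the monic orthogonal polynomial $\pi$ of degree $k$ for $\mu$.
* We have $x_k=p(A)b$, where $p\in\mathcal P_{k-1}$ interpolates $f$ at the Ritz values [2].
* Gauss quadrature at the Ritz values is exact on $\mathcal P_{2k-1}$.

In particular,
$$\mathrm{err}^2=\int\omega|f-p|^2d\mu,\qquad \mathrm{opt}^2=\min_{g\in\mathcal P_{k-1}}\int\omega|f-g|^2d\mu.\tag{2}$$

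### Instances on $k+1$ eigenvalues

Take any interlacing points $\lambda_0<\theta_1<\lambda_1<\dots<\theta_k<\lambda_k$. Put $S=\{\lambda_0,\dots,\lambda_k\}$ and
$$\chi(x)=\prod_{i=0}^k(x-\lambda_i),\qquad \chi_0(x)=\prod_{i=1}^{k-1}(x-\lambda_i),\qquad \pi(x)=\prod_{j=1}^k(x-\theta_j).$$
Both $\pi(\lambda_i)$ and $\chi'(\lambda_i)$ have sign $(-1)^{k-i}$. Hence
$$\mu_{S,\pi}=\sum_{i=0}^k\frac{\delta_{\lambda_i}}{\pi(\lambda_i)\chi'(\lambda_i)}$$
is a positive measure. For every function $g$ on $S$,
$$\int g\pi\,d\mu_{S,\pi}=g[S].\tag{3}$$
The right side vanishes on $\mathcal P_{k-1}$, so the Ritz values of this measure are the $\theta_j$.

Put $\alpha_j=\chi_0(\theta_j)/\pi'(\theta_j)$. Interlacing and partial fractions give
$$\alpha_j>0,\qquad \frac{\chi_0(x)}{\pi(x)}=\sum_j\frac{\alpha_j}{x-\theta_j},\qquad\sum_j\alpha_j=1.\tag{4}$$

**Lemma A.** *For the measure $\mu_{S,\pi}$,*
$$\mathrm{opt}^2=\beta\,|f[S]|^2,\qquad \beta:=\omega(\lambda_0)\omega(\lambda_k)\sum_j\frac{\alpha_j}{\omega(\theta_j)},$$
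$$\mathrm{err}^2-\mathrm{opt}^2=\sum_j\frac{\alpha_j}{\omega(\theta_j)}(\theta_j-\lambda_0)(\lambda_k-\theta_j)\,\big|(\omega f)[S,\theta_j]\big|^2.$$
*Thus, if $f[S]\ne0$, then $\mathrm{err}^2/\mathrm{opt}^2-1$ is the average of the $\Gamma(S,\theta_j)$ with weights proportional to $\alpha_j/\omega(\theta_j)$.*

*Proof.* Write $\mu=\mu_{S,\pi}$, and let $\omega'$ be the slope of $\omega$. There is a monic polynomial $z$ of degree $k$ with
$$\omega z=\omega'\chi+\beta\pi.\tag{5}$$
Indeed, if $\omega$ is constant, then $\beta=\omega$ and $z=\pi$. Otherwise let $\xi$ be the zero of $\omega$. By (4),
$$\omega'\frac{\chi(\xi)}{\pi(\xi)}=\omega'(\xi-\lambda_0)(\xi-\lambda_k)\sum_j\frac{\alpha_j}{\xi-\theta_j}=-\beta,$$
so $\omega$ divides the right side of (5).

By (3) and (5), $\int\omega zg\,d\mu=\beta\,g[S]$. Therefore $z$ is orthogonal to $\mathcal P_{k-1}$ in $L^2(\omega\mu)$ and has squared norm $\beta$.

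Let $P\in\mathcal P_k$ interpolate $f$ on $S$. Its coefficient of $x^k$ is $f[S]$, so
$$h=P-p-f[S]z\in\mathcal P_{k-1}.$$
On $S$ we have the orthogonal decomposition $f-p=f[S]z+h$. Hence
$$\mathrm{opt}^2=\beta|f[S]|^2,\qquad \mathrm{err}^2-\mathrm{opt}^2=\int\omega|h|^2d\mu.$$

The last integrand has degree at most $2k-1$, so Gauss quadrature evaluates it exactly. By (3), the Gauss weight at $\theta_j$ is
$$\frac1{\pi'(\theta_j)}\int\frac{\pi(x)}{x-\theta_j}\,d\mu(x)=-\frac1{\pi'(\theta_j)\chi(\theta_j)}.$$
The interpolation remainder formula gives $P(\theta_j)-p(\theta_j)=-\chi(\theta_j)f[S,\theta_j]$. Together with (5) and Leibniz's rule, this yields
$$h(\theta_j)=-\chi(\theta_j)\Big(f[S,\theta_j]+\frac{\omega'f[S]}{\omega(\theta_j)}\Big)=-\frac{\chi(\theta_j)}{\omega(\theta_j)}\,(\omega f)[S,\theta_j].$$
Substitute these values and use $-\chi(\theta_j)/\pi'(\theta_j)=\alpha_j(\theta_j-\lambda_0)(\lambda_k-\theta_j)$. ∎

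### The upper bound

Let $\mu$ be any spectral measure with more than $k$ atoms, normalized to mass one, and fix its polynomials $\pi$ and $p$. Consider the probability measures $\nu$ on $\operatorname{spec}A$ satisfying
$$\int x^i\pi\,d\nu=0\qquad(0\le i<k).$$
They form a polytope defined by nonnegativity and $k+1$ real linear equations. Each vertex therefore has at most $k+1$ atoms. Write $\mu=\sum_r c_r\nu_r$ as a convex combination of vertices.

Suppose $\nu_r$ has at most $k$ atoms. Some polynomial in $\mathcal P_{k-1}$ equals $\pi$ on its support, so $\int\pi^2d\nu_r=0$. Thus $\nu_r$ is supported on Ritz values, and $\int\omega|f-p|^2d\nu_r=0$.

Suppose instead that the support $S$ of $\nu_r$ has $k+1$ points. The functional $g\mapsto\int g\pi\,d\nu_r$ annihilates $\mathcal P_{k-1}$, so it equals $c\,g[S]$ with $c=\int\pi^2d\nu_r>0$. It follows that $\pi$ alternates strictly in sign on $S$. Hence the Ritz values interlace $S$, and $\nu_r=c\,\mu_{S,\pi}$. In particular, the Lanczos polynomial of $\nu_r$ is the same $p$.

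Let $G$ be the maximum of $\Gamma(S,\theta_j)$ over these sets $S$ and all $j$. We may assume $G<\infty$. Let $g_*$ attain the minimum in (2) for $\mu$. By Lemma A, for every $r$,
$$\int\omega|f-p|^2d\nu_r\le(1+G)\int\omega|f-g_*|^2d\nu_r.$$
Summing with weights $c_r$ gives $\mathrm{err}^2\le(1+G)\,\mathrm{opt}^2$. This proves the upper bound, including its refinement for individual $b$.

### The lower bound

Fix $S\subset\operatorname{spec}A$ and $\theta\in(\lambda_{j-1},\lambda_j)$. For small $\varepsilon>0$, choose
$$\theta_j=\theta,\qquad\theta_i=\lambda_i-\varepsilon\ \ (i<j),\qquad\theta_i=\lambda_{i-1}+\varepsilon\ \ (i>j).\tag{6}$$
These points interlace $S$, and $\mu_{S,\pi}$ is the spectral measure of some $b$. As $\varepsilon\to0$, we have $\pi(x)\to(x-\theta)\chi_0(x)$. Hence $\alpha_j\to1$, and the other $\alpha_i$ tend to zero.

If $f[S]\neq0$, Lemma A gives $\liminf \mathrm{err}^2/\mathrm{opt}^2\ge1+\Gamma(S,\theta)$. If $f[S]=0$, then either $\Gamma(S,\theta)=0$ and there is nothing to prove, or the lemma gives $\mathrm{opt}=0<\mathrm{err}$. This proves Theorem 1. ∎

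**Remarks.**

1. For $f(x)=1/x$ and $\omega(x)=x$, we get $\Gamma=0$. This is the optimality of conjugate gradients.
2. For a Stieltjes function $\int(x+z)^{-1}d\sigma(z)$, the quotient $-f[S,\theta]/f[S]$ is an average of numbers $1/(\theta+z)\le1/\theta$. Hence $C_k^2\le1+(\kappa-1)^2/(4\kappa)$, which is the Euclidean bound of [6].
3. Let $\deg Q<k$ with $Q(A)$ invertible. Rayleigh–Ritz approximation from the rational Krylov space $Q(A)^{-1}K_k$ is Lanczos for the function $Qf$ and the vector $Q(A)^{-1}b$. Its exact constant is therefore $C_k^\omega(Qf,A)$.

## 4. Exponentials and Laplace transforms

Positivity properties of the exponential were used by Druskin [9] to prove monotone convergence of Lanczos. We need the following quantitative form.

For a multiset $S=(\lambda_0\le\dots\le\lambda_m)$ and $s>0$, the Hermite–Genocchi formula gives
$$\Phi_S(s):=(-1)^m(e^{-s\,\cdot})[S]=s^m\int_{\Delta_m}e^{-s\sum u_i\lambda_i}\,du>0,\tag{7}$$
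where $\Delta_m$ is the standard simplex, of volume $1/m!$. Leibniz's rule gives $\Phi_{S,\theta}'=-\theta\Phi_{S,\theta}+\Phi_S$, and $\Phi_{S,\theta}(0)=0$. Thus
$$\Phi_{S,\theta}(s)=\int_0^se^{-r\theta}\Phi_S(s-r)\,dr.\tag{8}$$

**Lemma B.** *If $m\ge1$ and $d=\theta-\lambda_0>0$, then*
$$\frac{s}{sd+m+1}\le\frac{\Phi_{S,\theta}(s)}{\Phi_S(s)}\le\frac{1-e^{-sd}}d\le\sqrt{\frac{\gamma s}d}.$$

*Proof.* Put $\psi(s)=e^{s\lambda_0}\Phi_S(s)$. By (8), $\psi(s)=\int_0^se^{v\lambda_0}\Phi_{S\setminus\lambda_0}(v)\,dv$, so $\psi$ is increasing. By (7), $s^{-m}\psi(s)$ is nonincreasing. Hence
$$(1-r/s)^m\le\frac{\psi(s-r)}{\psi(s)}\le1\qquad(0\le r\le s).$$
By (8), the quotient in the lemma equals $\int_0^se^{-rd}\,\psi(s-r)/\psi(s)\,dr$. The middle inequality follows at once. The first follows from $e^{-rd}\ge(1-r/s)^{sd}$, and the last is the definition of $\gamma$. ∎

### Proof of Theorem 2

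Fix $S\subset I$ and $\theta$. Put $d=\theta-\lambda_0$ and $R=-f[S,\theta]/f[S]$. Since $\Gamma\le LdR^2$, it suffices to prove $dR^2\le\gamma\tau$.

Let $\mathbb E$ denote the mean for the probability measure proportional to $\Phi_S(s)\,d\sigma(s)$. By Lemma B and Jensen's inequality,
$$0<R=\mathbb E\,\frac{\Phi_{S,\theta}(s)}{\Phi_S(s)}\le\sqrt{\frac{\gamma\,\mathbb Es}{d}}.$$
By (7), $\Phi_S(s)$ is $s^ke^{-as}$ times a nonincreasing function. Reweighting by a nonincreasing function cannot increase the mean. Therefore
$$\mathbb Es\le\frac{\int s^{k+1}e^{-as}d\sigma}{\int s^ke^{-as}d\sigma}=\left|\frac{f^{(k+1)}(a)}{f^{(k)}(a)}\right|.$$
This proves the first claim.

Now let $d\sigma=w(s)\,ds$ with $w$ log-concave, and put $S'=S\setminus\{\lambda_0\}$. By (8),
$$F(x):=(-1)^kf[S',x]=\int_0^\infty e^{-rx}G(r)\,dr,\qquad G(r)=\int_0^\infty\Phi_{S'}(v)\,w(r+v)\,dv.$$
Let $\bar r$ be the mean of the density proportional to $g_1(r)=e^{-r\lambda_0}G(r)$. Jensen's inequality gives
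$$dR=1-F(\theta)/F(\lambda_0)\le1-e^{-d\bar r},$$
so $dR^2\le\gamma\bar r$.

For $r\le r'$ and $v\ge0$, log-concavity gives $w(r+v)w(r')\ge w(r'+v)w(r)$. Put $g_2(r)=e^{-ra}w(r)$. Since $\lambda_0\ge a$, we obtain
$$g_1(r)g_2(r')\ge g_1(r')g_2(r).$$
Multiply by $r'-r$ and integrate over $r<r'$. This shows that $\bar r$ is at most the mean of the density proportional to $g_2$, which is $|f'(a)|/f(a)$. ∎

### Proof of Corollary 3

(a) If $\sigma$ is supported in $[0,t]$, then $\tau\le t$. This applies to $e^{-tx}$ and to
$$\varphi_\ell(-tx)=\int_0^1e^{-stx}\frac{(1-s)^{\ell-1}}{(\ell-1)!}\,ds\qquad(\ell\ge1).$$
It also applies to the differential equation, for which $\sigma=c\,\delta_t+g(t-s)1_{[0,t]}(s)\,ds$.

For sharpness, shift and scale so that $a=0$ and $t=1$. Take $\lambda_i=iL/k$, fix $\theta>0$, and put $\Pi=\lambda_1\cdots\lambda_k$. As $L\to\infty$, the terms belonging to $\lambda_1,\dots,\lambda_k$ in the divided differences are exponentially small. Hence
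$$|f[S]|\sim\frac1\Pi,\qquad |f[S,\theta]|\sim\frac{1-e^{-\theta}}{\theta\,\Pi},\qquad \Gamma\sim L\,\frac{(1-e^{-\theta})^2}{\theta}.$$
Choose the $\theta$ that attains $\gamma$.

(b) The density of $\sigma$ is proportional to $s^{q-1}$, which is log-concave, and $|f'(1)|/f(1)=q$. This gives the upper bound.

For the lower bound, put $L=\kappa-1$. We may assume $qL>4$. Take $k=1$, $S=\{1,\kappa\}$ and $\theta=1+1/q$. Since $f(\theta)\le1/2$,
$$\Gamma=\frac{\theta-1}{\kappa-\theta}\Big(\frac{f[1,\theta]}{f[1,\kappa]}-1\Big)^2\ge\frac{(qL/2-1)^2}{qL}\ge\frac{qL}4-1.$$

(c) The density is the convolution of the functions $e^{z_is}1_{s\ge0}$, and convolution preserves log-concavity. Also $|f'(a)|/f(a)=\sum_i1/(a-z_i)$. ∎

### Proof of Theorem 4

Scale so that $t=1$. Let $\widetilde S$ be $S$ with $\ell$ zeros adjoined. Put $m=k+\ell$, $\lambda_*=\min\widetilde S$ and $d=\theta-\lambda_*$.

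We have $\varphi_\ell(-x)=\Phi_{(0,\dots,0,x)}(1)$, with $\ell$ zeros. Therefore
$$R:=-\frac{f[S,\theta]}{f[S]}=\frac{\Phi_{\widetilde S,\theta}(1)}{\Phi_{\widetilde S}(1)}.$$
Lemma B gives $R\ge1/(d+m+1)$, $dR\le1$ and $dR^2\le\gamma$.

By Leibniz's rule, $(\omega f)[S,\theta]/f[S]=1-(1+\theta)R=:B$. Since $0\le\lambda_*\le\lambda_0$ and $\lambda_k-\theta\le1+\lambda_k$,
$$\Gamma\le\frac{d\,B^2}{1+\lambda_*}.$$

If $B\ge0$, then $B\le m/(d+m+1)$, so $\Gamma\le dm^2/(d+m+1)^2\le m/4$.

If $B<0$, then $|B|=(1+\lambda_*)R+dR-1\le(1+\lambda_*)R$, so $\Gamma\le\gamma(1+\lambda_*)$.

For $\ell\ge1$ we have $\lambda_*=0$ and $m/4\ge1/2>\gamma$. For $\ell=0$, the last sentence of Theorem 1 lets us assume $\lambda_*=\lambda_0<\theta_1$. ∎

## 5. Proof of Theorem 5

**(a)** Suppose $f^{(k)}$ changes sign. The increasing $(k+1)$-tuples in $I$ form a connected set on which $f[S]$ is continuous and takes both signs. So $f[S]=0$ for some $S$. If $f[S,\theta]$ vanished for every $\theta$, then $f$ would equal a polynomial of degree less than $k$ on an interval. By analyticity it would do so on $I$, a contradiction. Hence $\Gamma(S,\theta)=\infty$ for some $\theta$.

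Conversely, suppose $f^{(k)}\ge0$ on $I$, replacing $f$ by $-f$ if necessary. If $f^{(k)}\equiv0$, Lanczos is exact. Otherwise write $f^{(k)}=Qv$, where $Q$ is a polynomial nonnegative on $I$, and $v$ is analytic and positive on $I$. Put $J=[\lambda_0,\lambda_k]$ and $M=\max_JQ$. The constants $c_i>0$ below are independent of $S$ and $\theta$.

Markov's inequality for $Q'$ gives
$$|f[S,\theta]|\le\max_J|f^{(k+1)}|\le c_1M/|J|.$$
The Hermite–Genocchi formula gives
$$f[S]\ge c_2\int_{\Delta_k}Q\Big(\sum u_i\lambda_i\Big)\,du\ge c_3M.$$
To justify the last inequality, rescale $J$ to $[0,1]$ and divide $Q$ by $M$. The node tuples $0=\lambda_0\le\dots\le\lambda_k=1$ form a compact set. So do the polynomials of degree at most $\deg Q$ that are nonnegative on $[0,1]$ and have maximum one there. The integral is continuous and positive on the product of these sets, so it has a positive minimum.

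Hence $\Gamma\le(c_1/2c_3)^2$.

**(b)** By conjugation, it suffices to treat $f(x)=e^{itx}$. If $tL\ge2\pi k$, take $S$ equally spaced with step $2\pi/t$. Then $f$ is constant on $S$ but not between its points, so $\Gamma=\infty$.

For the upper bound, let $S$ be a multiset of $n$ points of $I$, let $x\in I$, and put
$$Z(S,x)=\frac{it\,f[S]}{f[S,x]}.$$
We claim that for every $n\ge2tL$ and all such $S$ and $x$,
$$f[S,x]\ne0\quad\text{and}\quad\operatorname{Re}Z(S,x)\ge n/2.\tag{9}$$

We use downward induction. By Hermite–Genocchi,
$$f[S]=\frac{(it)^{n-1}}{(n-1)!}\,\mathbb E\,e^{itX},$$
where $X$ is a combination of the nodes with weights uniform on the simplex. Its mean is the average of the nodes, and its variance is at most $L^2/n$. Adding a node changes the average by at most $L/n$. Thus $Z(S,x)/n\to1$ uniformly as $n\to\infty$, and (9) holds for all large $n$.

Assume (9) for $n+1$, where $n\ge2tL$. Then no divided difference on $n+1$ nodes vanishes. Differentiating $f[S]$ under a common translation of its nodes gives
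$$it\,f[S]=\sum_{\lambda\in S}f[S,\lambda]=n\,f[S,x]+\sum_{\lambda\in S}(\lambda-x)f[S,x,\lambda].$$
Therefore
$$Z(S,x)=n+\sum_{\lambda\in S}\frac{it(\lambda-x)}{Z((S,x),\lambda)}.$$
If $\operatorname{Re}Z\ge(n+1)/2$, then $|\operatorname{Im}(1/Z)|\le1/(n+1)$. So $\operatorname{Re}Z(S,x)\ge n-tL\ge n/2$, which proves (9).

Taking $n=k+1$ gives $|f[S,\theta]/f[S]|\le2t/(k+1)$. Since $(\theta-\lambda_0)(\lambda_k-\theta)\le L^2/4$, the bound follows.

**(c)** Let $k=q$ and $\theta=1+1/q$. Let $A$ have spectrum $S=\{1=\lambda_0<\dots<\lambda_q=\kappa\}$, with $\theta\notin S$. Take
$$f(x)=x^{-q}\prod_{i=0}^{q-1}(x-\lambda_i)-1.$$
Its numerator has degree less than $q$, and $f[S,\theta]=(x^{-q})[\kappa,\theta]$.

Use the vectors $b$ from (6) and let $\varepsilon\to0$. Lemma A gives
$$\liminf\mathrm{err}^2\ge\frac{\theta-1}{\kappa-\theta}\,(\theta^{-q}-\kappa^{-q})^2.$$
Since $f+1$ vanishes on $S\setminus\{\kappa\}$,
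$$\operatorname{dist}(f(A)b,K_1)^2\le\|f(A)b+b\|^2=\kappa^{-2q}\frac{\chi'(\kappa)}{\pi(\kappa)}\longrightarrow\kappa^{-2q}\,\frac{\kappa-1}{\kappa-\theta}.$$
Divide and use $\theta^q<e$. ∎

## 6. The infinite Arnoldi integrator

We return to the algorithm of [1]. Let $u'=Au+g$, $u(0)=u_0$, where $A\in\mathbb C^{n\times n}$ is arbitrary and $g$ is entire. The iterate $U_N(t)$ is the first block of the $N$-step Arnoldi approximation of $e^{t\mathcal A}v$, where
$$\mathcal A=\begin{pmatrix}A&W\\0&H\end{pmatrix},\qquad v=\begin{pmatrix}u_0\\e_1\end{pmatrix},\qquad WH^je_1=g^{(j)}(0).$$
For each of the three bases in [1] (monomial, Bessel and modified Bessel), $H$ is an infinite tridiagonal matrix with $\|H\|\le2$ and subdiagonal entries in $[\frac12,1]$. For monomials, $He_j=e_{j+1}$.

Convergence is proved in [1] under two assumptions. The first is $\|g^{(j)}(0)\|\le c\|A\|^j$. The second, supported there by experiments and heuristics, is that the Arnoldi Hessenberg matrices satisfy $\|F_N^N\|\le C^N$. The next theorem describes what happens without the second.

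**Theorem 6.**

*(a) Suppose $\|g^{(j)}(0)\|\le c\rho^j$ for some $c,\rho$. For each of the three bases, there is a set of integers $N$ of density one on which, for every $t>0$,*
$$\|U_N(t)-u(t)\|\le(C_t/\sqrt N)^N,$$
*with $C_t$ independent of $N$.*

*(b) For the monomial basis, there is a scalar problem with $A=-2$ and $|g^{(j)}(0)|\le4\cdot2^j$ such that $\limsup_N|U_N(t)|=\infty$ for every $t>0$.*

*Proof.* Put $m_j=u^{(j)}(0)$ and $\mathcal L(\sum a_jz^j)=\sum a_jm_j$. Since $m_{j+1}=Am_j+g^{(j)}(0)$, every polynomial $p$ satisfies
$$p(\mathcal A)v=(\mathcal Lp,\ p(H)e_1).$$
Let $\pi_N$ be the monic polynomial of degree $N$ minimizing $\|\pi_N(\mathcal A)v\|$. Its zeros are the Ritz values. By [2], $U_N(t)=\mathcal Lp_N$, where $p_N$ is the Hermite interpolant of $e^{tz}$ at these zeros. Also $u(t)=\mathcal Le^{tz}$.

(a) After enlarging $\rho$, we have $\|m_j\|\le C\rho^j$. Cauchy's estimates give, for entire $h$,
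$$\|\mathcal Lh\|\le2C\max_{|z|=2\rho}|h(z)|.\tag{10}$$

Define $P_j\in\mathcal P_j$ by $P_j(H)e_1=e_{j+1}$. Its leading coefficient is $1/\eta_j$, where $\eta_j$ is the product of the first $j$ subdiagonal entries of $H$. By the three-term recurrence for $P_j$ and (10), the vectors $y_j=\mathcal LP_j$ grow at most exponentially.

Let $d_j\ge1$ be the distance of $P_j(\mathcal A)v=(y_j,e_{j+1})$ from the span of its predecessors. Computing the Gram determinant, and using $\det(I+Y^*Y)=\det(I+YY^*)$, gives
$$\prod_{j=0}^Nd_j^2=\det\Big(I_n+\sum_{j=0}^Ny_jy_j^*\Big)\le e^{O(N)}.$$
Hence only $O(N/\log N)$ indices $j\le N$ satisfy $d_j>\sqrt j$. The set of $N$ with $d_N\le\sqrt N$ therefore has density one.

Take such an $N$, and write $\pi_N(z)=(z-\zeta)r(z)$ for any zero $\zeta$. Since $r$ is monic of degree $N-1$, we have $\|r(H)e_1\|\ge\eta_{N-1}\ge\eta_N$. If $|\zeta|>2$, then
$$\eta_Nd_N=\|\pi_N(\mathcal A)v\|\ge\|(H-\zeta)r(H)e_1\|\ge(|\zeta|-2)\eta_N.$$
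So all Ritz values lie in the disc of radius $R=\max\{2\rho,\,2+\sqrt N\}$. On this disc, Hermite–Genocchi gives
$$|e^{tz}-p_N(z)|\le(2Rt)^Ne^{tR}/N!.$$
Now apply (10) and $N!\ge(N/e)^N$.

(b) Put $m_j=2^j$ for $j\in\{4,16,64,\dots\}$ and $m_j=1$ otherwise. Define $u(t)=\sum m_jt^j/j!$ and $g=u'+2u$. Then $|g^{(j)}(0)|\le4\cdot2^j$.

The Krylov vectors are $(m_j,e_{j+1})$. Solving the least-squares problem for $\pi_N$ gives
$$\pi_N(z)=z^N-\sum_{j<N}c_jz^j,\qquad c_j=\frac{m_Nm_j}{1+\sum_{i<N}m_i^2}>0.$$
For $N\in\{4,16,\dots\}$ we have $m_i\le2^{N/4}$ for all $i<N$. Hence $c_{N-1}\ge2^{N/2}/(2N)$.

Every remainder $z^j\bmod\pi_N$ has nonnegative coefficients. By induction, the coefficient of $z^{N-1}$ in $z^{N-1+i}\bmod\pi_N$ is at least $c_{N-1}^{\,i}$. Since $p_N=\sum_j\frac{t^j}{j!}(z^j\bmod\pi_N)$ and all $m_j\ge1$, the single term $j=2N-1$ gives
$$U_N(t)\ge\frac{t^{2N-1}}{(2N-1)!}\Big(\frac{2^{N/2}}{2N}\Big)^N.$$
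This tends to infinity along $N=4,16,64,\dots$ ∎
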